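\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{fact}
\declaretheorem[sibling=theorem]{observation}
\declaretheorem[sibling=theorem]{definition}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\xor}{\mathbin{\mathrm{xor}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Flip-Flatness without Indiscernibles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dreier, M\"ahlmann, Siebertz, and Toru\'nczyk showed that a class of graphs is monadically stable exactly when it is \emph{flip-flat}: after a bounded number of flips, every large vertex set has a large subset whose elements are far from each other.

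We give a short and elementary proof of this theorem. It needs no indiscernible sequences, no Ramsey theorem, and no compactness. The hard implication is derived directly from the definition of monadic stability, using a halving argument, an induction on the length of ladders, and one random choice. The proof gives polynomial bounds and a deterministic quadratic-time algorithm.
\end{abstract}

\section{Introduction}

First-order model checking is fixed-parameter tractable on nowhere dense graph classes~\cite{GKS}. The algorithm rests on a characterization of these classes by \emph{uniform quasi-wideness}~\cite{Dawar,NOdM}: deleting a few vertices makes many elements of any large set pairwise distant. Tractability has since been extended to \emph{monadically stable} classes~\cite{DMS,DEMMPT}, in which no fixed formula orders arbitrarily large sets, even with the help of vertex colors, and recently to monadically dependent classes~\cite{DMT26}.

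In the stable case, the role of uniform quasi-wideness is played by the following notion, proposed by Gajarsk\'y and Kreutzer (see~\cite{DMST}). A \emph{flip} is a pair $(X,Y)$ of vertex sets. Applying it complements the adjacency of every pair of distinct vertices of the form $\{x,y\}$ with $x\in X$ and $y\in Y$. The result of applying a set $F$ of flips to $G$ is denoted $G\oplus F$. Vertices at pairwise distance greater than $r$ form a \emph{distance-$r$ independent} set.

\begin{definition}
A graph class $\CC$ is \emph{flip-flat} if each radius $r\in\NN$ admits a number $s_r$ and a function $N_r\colon\NN\to\NN$ with the following property. Whenever $G\in\CC$ and $A\subseteq V(G)$ has at least $N_r(m)$ elements, some $m$ of them are distance-$r$ independent in $G\oplus F$, for some set $F$ of at most $s_r$ flips.
\end{definition}

Dreier, M\"ahlmann, Siebertz, and Toru\'nczyk~\cite{DMST} proved that this property characterizes monadic stability, with polynomial $N_r$ and a cubic-time algorithm. Their argument develops a finitary version of Blumensath's theorem on indiscernible sequences~\cite{Blumensath}. It combines this with a Ramsey theorem for twin-free bipartite graphs~\cite{DOOV} and with the extraction of polynomially long indiscernible sequences~\cite{MS,KRS}.

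Several other proofs are known. Gajarsk\'y et al.~\cite{Flipper} pass through elementary extensions and the Flipper game. Przybyszewski and Toru\'nczyk~\cite{PT} treat all relational structures by means of forking. The theorem also follows from the theory of insulators of Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT24}. Eleftheriadis~\cite{Eleftheriadis} deduces a uniform strengthening, with polynomial bounds, from the Flipper game characterization. Each of these routes first builds or imports a substantial theory.

\subsection*{Contribution}

We give a direct proof of the characterization and of its quantitative form.

\begin{restatable}[\cite{DMST}]{theorem}{thmmain}\label{thm:main}
The flip-flat graph classes are exactly the monadically stable ones.
\end{restatable}

\begin{restatable}{theorem}{thmforward}\label{thm:forward}
A monadically stable graph class $\CC$ is flip-flat with polynomial functions $N_r$. Given $r$, an $n$-vertex graph $G\in\CC$, and $A\subseteq V(G)$, the flips and the distance-$r$ independent set can be computed in time $\Oof_{\CC,r}(n^2)$.
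\end{restatable}

Our contribution is the proof. Quadratic running times for closely related statements already appear in~\cite{Flipper,DMT24}, and we do not reprove the results of~\cite{DMST} on monadically NIP classes. The proof of Theorem~\ref{thm:forward} is self-contained. For the easy implication of Theorem~\ref{thm:main} we use Gaifman's locality theorem, as in~\cite{DMST}.

\paragraph*{Samples.}
From~\cite{DMST} we keep the induction on the radius and the goal of its inductive step. Given many disjoint balls, one looks for a large subfamily and a bounded set of \emph{sample} vertices such that every vertex has the same neighbors as some fixed sample in all balls but one. Flips determined by the samples then let the balls grow while staying disjoint.

\paragraph*{Counting instead of indiscernibility.}
The work lies in finding the samples. In~\cite{DMST}, indiscernibility is used throughout to keep the number of exceptional balls constant. We instead allow an $\eps$-fraction of exceptions and remove them once, at the end. There are three steps.
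\begin{enumerate}
\item Choose samples greedily, as long as many balls tell all of them apart. A halving argument shows that this stops after boundedly many steps (Lemma~\ref{lem:halving}).
\item Pass to a subfamily on which any vertex and any sample agree almost always or almost never (Lemma~\ref{lem:good}). As the greedy choice has stopped, every vertex agrees almost always with some sample.
\item If many pairs of balls were exceptional for a common vertex, then a few random balls would form a definable subdivided biclique. So there are few such pairs, and we can avoid them (Lemma~\ref{lem:grid}).
\end{enumerate}

\section{Preliminaries}

Graphs are finite and simple, $N(v)$ is the open neighborhood of $v$, and $[k]=\{1,\dots,k\}$. The \emph{$r$-ball} around $a$ consists of the vertices at distance at most $r$ from $a$. It is defined by a formula $\dist_{\le r}(a,y)$. Formulas are first-order and may use the edge relation $E$ and unary predicates, called \emph{colors}. Colors may overlap.

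\paragraph*{Ladders and stability.}
A \emph{ladder} of length $k$ in a family $\DD$ of subsets of a set $A$ consists of $a_1,\dots,a_k\in A$ and $D_1,\dots,D_k\in\DD$ such that
\[
a_i\in D_j\ \text{ for } i<j \qquad\text{and}\qquad a_i\notin D_j\ \text{ for } i>j.
\]
Likewise, a ladder of a formula $\phi(x,y)$ in a colored graph consists of vertices $a_1,\dots,a_k$ and $b_1,\dots,b_k$ such that $\phi(a_i,b_j)$ holds for $i<j$ and fails for $i>j$. We say that $k$ \emph{bounds} $\phi$ on $\CC$ if $\phi$ has no ladder of length $k$ in any coloring of a graph from $\CC$. The class $\CC$ is \emph{monadically stable} if every formula $\phi(x,y)$ is bounded on $\CC$ by some number.

This is the usual notion. Leaving the case $i=j$ open is harmless, since $\phi(a_{2i-1},b_{2j})$ holds exactly when $i\le j$. Allowing tuples in place of $x$ and $y$ gives the same classes, by~\cite[Lemma~8.1.3 and Theorem~8.1.8]{BS}.

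\paragraph*{Flips.}
Flips commute, and each is its own inverse. If the two sets of each flip in $F$ are marked by colors, then the edge relations of $G$ and $G\oplus F$ are defined from each other by a quantifier-free formula. Substituting this formula for $E$ gives the following.

\begin{observation}\label{obs:flips}
For every formula $\phi(x,y)$ and every $s\in\NN$ there is a formula $\phi'(x,y)$ of the same quantifier rank such that, for every colored graph $G$ and every set $F$ of at most $s$ flips, $\phi$ defines the same relation in $G$ as $\phi'$ does in some coloring of $G\oplus F$. In particular, the graphs obtained by at most $s$ flips from a monadically stable class form a monadically stable class.
\end{observation}

\section{Ladders and grids in set systems}

We begin with two lemmas that do not mention graphs. A set $D$ \emph{$\eps$-splits} a set $I$ if both $I\cap D$ and $I\setminus D$ have at least $\eps|I|$ elements. Sets that are not split are the \emph{$\eps$-good} sets of Malliaris and Shelah~\cite{MS}, and the first lemma is due to them. It is usually deduced from the relation between trees and ladders~\cite[Lemma~6.7.9]{Hodges}. We run the induction behind that relation (see also~\cite{ALMM}) directly.

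\begin{lemma}\label{lem:good}
For every $k\ge1$ there is $c\in\NN$ with the following property. Let $\DD$ be a family of subsets of a finite set $A\neq\varnothing$ that has no ladder of length $k$, and let $0<\eps<1$. Then there is $I\subseteq A$ with $|I|\ge\eps^c|A|$ that is not $\eps$-split by any member of $\DD$.
\end{lemma}

\begin{proof}
For $k=1$ the family is empty, and $c=0$ works. Suppose that $c$ works for $k$, and that $\DD$ has no ladder of length $k+1$. Fix $a\in A$. Let $\DD^+$ consist of the members of $\DD$ that contain $a$, and let $\DD^-$ consist of the others.

We claim that the exponent $c+1$ works for each of $\DD^+$ and $\DD^-$ alone, inside any nonempty $A'\subseteq A$ and for any $\eps$. If no member of the family $\eps$-splits $A'$, take $I=A'$. If $D\in\DD^+$ does, then $\DD^+$ has no ladder of length $k$ on $A'\setminus D$, because we could prepend $(a,D)$ to it. If $D\in\DD^-$ does, then $\DD^-$ has no ladder of length $k$ on $A'\cap D$, because we could append $(a,D)$ to it. In both cases we apply induction to the traces of the family on this subset, which has at least $\eps|A'|$ elements.

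Now apply the claim to $\DD^+$ inside $A$, with $\eps^{c+2}$ in place of $\eps$, and call the result $A_1$. Then apply it to $\DD^-$ inside $A_1$, with $\eps$, and call the result $I$. Since $\eps^{c+2}|A_1|\le\eps|I|$, no member of $\DD^+$ $\eps$-splits $I$ either. Thus the exponent $(c+1)(c+2)+(c+1)$ works for $k+1$.
\end{proof}

A \emph{grid} of order $h$ in a family of sets $(T_a)_{a\in I}$ consists of indices $a_1,\dots,a_h,b_1,\dots,b_h\in I$ and points $v_{ij}$ such that, for all $i,j,\ell\in[h]$,
\[
v_{ij}\in T_{a_\ell}\iff \ell=i \qquad\text{and}\qquad v_{ij}\in T_{b_\ell}\iff \ell=j.
\]
The second lemma adapts the convexity argument of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}.

\begin{lemma}\label{lem:grid}
Let $h,m\ge1$, and let $(T_a)_{a\in I}$ be a finite nonempty family of nonempty sets with no grid of order $h$. Suppose that each point lies in $T_a$ for at most $\eta|I|$ indices $a$, where $2h^3\eta\le(4m)^{-h^2}$. Then $m$ of the sets are pairwise disjoint.
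\end{lemma}

\begin{proof}
Say that $a$ \emph{meets} $b$ if $T_a\cap T_b\ne\varnothing$, and in this case fix a point $v(a,b)\in T_a\cap T_b$. Draw $a_1,\dots,a_h,b_1,\dots,b_h\in I$ uniformly and independently, and let $p$ be the probability that $a_1$ meets $b_1$. Two applications of Jensen's inequality give
\[
\Pr[\text{every $a_i$ meets every $b_j$}]\ \ge\ \Pr[\text{every $a_i$ meets $b_1$}]^h\ \ge\ p^{h^2}.
\]
When the event on the left occurs, the points $v(a_i,b_j)$ do not form a grid. So for some $i$ and $j$, the point $v(a_i,b_j)$ lies in the set indexed by one of the other $2h-2$ draws. For fixed $i,j$ and a fixed other draw, this has probability at most $\eta$, by independence. Hence $p^{h^2}\le2h^3\eta$, and so $p\le1/(4m)$.

By Markov's inequality, at least half of the indices meet at most $|I|/(2m)$ indices each, themselves included. Repeatedly pick one of these and discard all indices that it meets. This can be done at least $m$ times.
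\end{proof}

\section{Disjoint balls in monadically stable classes}

Throughout this section, fix a monadically stable class $\CC$ and a radius $r$. Write $B_a$ for the $r$-ball around $a$. A vertex \emph{distinguishes} two vertices if it is adjacent to exactly one of them. A ball \emph{separates} a set $S$ if any two distinct elements of $S$ are distinguished by some vertex of the ball. Consider the formula
\[
\delta(x,y):=\exists z.\ \dist_{\le r}(x,z)\wedge\mathrm{Red}(z)\wedge\big(E(y,z)\xor\mathrm{Blue}(z)\big).
\]
If the blue vertices are the neighbors of $t$, then $\delta(a,v)$ says that some red vertex of $B_a$ distinguishes $v$ and $t$. Let $k$ bound $\delta$ on $\CC$, and put $K:=2^k$ and $L:=kK^{k+1}$.

The next lemma does the job for which~\cite{DMST} uses the theorem of~\cite{DOOV}. Its proof is a halving argument of the kind familiar from learning theory~\cite{Littlestone}.

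\begin{lemma}\label{lem:halving}
In a graph from $\CC$, no set of $K$ vertices is separated by each of $L$ pairwise disjoint $r$-balls.
\end{lemma}

\begin{proof}
Suppose that $S$ is such a set, and consider one of the balls. Put $S_k:=S$. For $j=k,\dots,1$, given $S_j$ with $|S_j|\ge2^j$, choose a vertex $z_j$ of the ball with both a neighbor and a non-neighbor in $S_j$. Let $S_{j-1}$ be a largest of the two sets $S_j\cap N(z_j)$ and $S_j\setminus N(z_j)$, and pick $s_j$ from the other one. Finally, pick $t\in S_0$. Then $z_j$ distinguishes $s_j$ and $t$. No $z_\ell$ with $\ell>j$ does, as both vertices lie in $S_{\ell-1}$.

By the pigeonhole principle, $k$ of the balls, say $B_{a_1},\dots,B_{a_k}$, yield the same tuple $(s_1,\dots,s_k,t)$. Color $N(t)$ blue, and in the ball $B_{a_i}$ color its vertices $z_i,\dots,z_k$ red. As the balls are disjoint, $\delta(a_i,s_j)$ holds exactly when $i\le j$. This contradicts the choice of $k$.
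\end{proof}

Given a map $\sigma\colon V(G)\to S$ that assigns a sample to every vertex, define the \emph{territory} of $a$ as
\[
T_a:=B_a\cup\{v\in V(G):N(v)\cap B_a\ne N(\sigma(v))\cap B_a\}.
\]
If the territories of a set of centers are disjoint, then every vertex behaves like its sample on all their balls but one. The following is therefore the case of the main technical theorem of~\cite{DMST} that is needed for flip-flatness.

\begin{theorem}\label{thm:samples}
There is a polynomial $P$ with the following property. Let $G\in\CC$ and $m\ge1$, and let $A$ be a set of at least $P(m)$ vertices whose $r$-balls are pairwise disjoint. Then there are a set $S$ of fewer than $K$ vertices, a map $\sigma\colon V(G)\to S$, and $m$ elements of $A$ whose territories are pairwise disjoint.
\end{theorem}

\begin{proof}
We fix the constants and then follow the three steps from the introduction.

\paragraph*{Constants.}
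Territories are definable. Indeed, enumerate $S$ as $s_1,s_2,\dots$, give $\sigma^{-1}(s_j)$ the color $C_j$ and $N(s_j)$ the color $U_j$, and leave unused colors empty. Then $v\in T_a$ is expressed by $\tau(a,v)$, where
\[
\tau(x,y):=\dist_{\le r}(x,y)\vee\bigvee_{j\in[K]}\Big(C_j(y)\wedge\exists z.\ \dist_{\le r}(x,z)\wedge\big(E(y,z)\xor U_j(z)\big)\Big).
\]
Let $h$ bound the formula $\gamma(x,x'):=\exists y.\ \mathrm{Green}(y)\wedge\tau(x,y)\wedge\tau(x',y)$ on $\CC$. Whenever $|S|\le K$, the territories contain no grid of order $h$. Otherwise, coloring the points $v_{ij}$ with $i\le j$ green would make $\gamma(a_i,b_j)$ hold exactly for $i\le j$.

Let $c$ be given by Lemma~\ref{lem:good} for ladders of length $kK$. The numbers $k,K,L,h,c$ depend only on $\CC$ and $r$. Put
\[
\eps:=\frac1{4Kh^3(4m)^{h^2}},\qquad\theta:=\frac{\eps^c}2,\qquad P(m):=\frac{L}{\eps\,\theta^K}.
\]

\paragraph*{Choosing the samples.}
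For $S\subseteq V(G)$, let $A(S)$ be the set of those $a\in A$ for which $B_a$ separates $S$. Call $S$ \emph{rich} if $|A(S)|\ge\theta^{|S|}|A|$. The empty set is rich. By Lemma~\ref{lem:halving}, no set of size $K$ is rich. Starting from the empty set and adding vertices one at a time, we thus find a rich set $S$ with $|S|<K$ that no further vertex extends to a rich set.

\paragraph*{Assigning the samples.}
For $v\in V(G)$ and $s\in S$, let
\[
D(v,s):=\{a\in A(S):N(v)\cap B_a\ne N(s)\cap B_a\}.
\]
These sets have no ladder of length $kK$. Otherwise, $k$ sets of the ladder would share the same $s$, and they would give a ladder of $\delta$ when all vertices are red and $N(s)$ is blue. So Lemma~\ref{lem:good} yields a set $I\subseteq A(S)$ that no $D(v,s)$ $\eps$-splits, with
\[
|I|\ge\eps^c|A(S)|\ge2\theta^{|S|+1}|A|\ge1/\eps.
\]

We claim that every vertex $v$ has a sample $\sigma(v)\in S$ with $|I\cap D(v,\sigma(v))|<\eps|I|$. Suppose that $v$ has none. Then $v\notin S$, and for each $s\in S$ the set $D(v,s)$ misses fewer than $\eps|I|$ elements of $I$. Hence at least $(1-K\eps)|I|\ge|I|/2\ge\theta^{|S|+1}|A|$ elements of $I$ lie in $D(v,s)$ for all $s\in S$. Their balls separate $S\cup\{v\}$, so this set is rich, a contradiction.

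\paragraph*{Making the territories disjoint.}
A vertex lies in at most one of the balls. By the claim, it therefore lies in $T_a$ for at most $\eps|I|+1\le2\eps|I|$ indices $a\in I$. As there is no grid of order $h$, Lemma~\ref{lem:grid} with $\eta=2\eps$ gives $m$ pairwise disjoint territories.
\end{proof}

\section{Flatness of monadically stable classes}

It remains to turn disjoint territories into disjoint balls of larger radius. We use the coloring from the even case of~\cite{DMST}, which turns out to handle the even and the odd case at once.

\begin{lemma}\label{lem:flip}
Let $G$ be a graph, let $\sigma\colon V(G)\to S$ with $S\subseteq V(G)$, and let $J$ be a set of vertices whose territories for radius $r$ are pairwise disjoint. Then there is a set $F$ of at most $(|S|\,2^{|S|+1})^2$ flips such that, in $G\oplus F$, the $(r+1)$-ball around each $a\in J$ is contained in $T_a$.
\end{lemma}

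\begin{proof}
Let $W$ and $R$ be the sets of vertices whose distance from $J$ in $G$ is at least $r$ and exactly $r$, respectively. Each $v\in R$ lies in $B_a$ for a unique $a\in J$. For $u\in W$, call the pair $(u,v)$ \emph{remote} if $u\notin T_a$. We note two properties.
\begin{enumerate}
\item[(i)] If $(u,v)$ is remote, then $u$ is adjacent to $v$ if and only if $\sigma(u)\in N(v)$.
\item[(ii)] For $u,v\in R$, the pair $(u,v)$ is remote if and only if $u$ and $v$ lie in different balls, and hence if and only if $(v,u)$ is remote.
\end{enumerate}
Partition $W$ into at most $|S|\,2^{|S|+1}$ classes according to $\sigma(v)$, $N(v)\cap S$, and whether $v\in R$. For classes $X$ and $Y$, by (i), the remote pairs in $X\times Y$ are all edges or all non-edges. If both $X\times Y$ and $Y\times X$ contain remote pairs, then $X,Y\subseteq R$, and by (ii) these are the same pairs reversed. For every unordered pair of classes $X,Y$, possibly equal, put the flip $(X,Y)$ into $F$ if some remote pair between them is an edge. Then no remote pair is an edge of $H:=G\oplus F$.

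Only pairs inside $W$ were changed, so every $a\in J$ has the same $r$-ball $B_a$ in $H$ as in $G$. Let $uv$ be an edge of $H$ with $v\in B_a$. We must show that $u\in T_a$. If $u,v\in W$, then $v\in R$ and $(u,v)$ is not remote, so $u\in T_a$. Otherwise, $uv$ is an edge of $G$ with an endpoint at distance less than $r$ from some $b\in J$. Then $u,v\in B_b$, so $b=a$ and $u\in B_a\subseteq T_a$.
\end{proof}

\thmforward*

\begin{proof}
We prove the existence statement here and the running time in Section~\ref{sec:algorithm}. By induction on $r$, we find $s_r$ and a polynomial $N_r$ such that any $N_r(m)$ vertices of a graph $G\in\CC$ include $m$ whose $r$-balls are pairwise disjoint after at most $s_r$ flips. Such vertices are in particular distance-$r$ independent. For $r=0$, take $s_0=0$ and $N_0(m)=m$.

For the step, the graphs obtained from $\CC$ by at most $s_r$ flips form a monadically stable class, by Observation~\ref{obs:flips}. Let $K$ and $P$ be given by Theorem~\ref{thm:samples} for this class and radius $r$. Put
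\[
N_{r+1}(m):=N_r(P(m))\qquad\text{and}\qquad s_{r+1}:=s_r+(K2^{K+1})^2.
\]
Among $N_{r+1}(m)$ vertices, induction gives $P(m)$ with disjoint $r$-balls in a graph $G'$ obtained by at most $s_r$ flips. Theorem~\ref{thm:samples} selects $m$ of them with disjoint territories in $G'$. Lemma~\ref{lem:flip} then makes their $(r+1)$-balls disjoint with at most $(K2^{K+1})^2$ further flips.
\end{proof}

For the converse we follow the argument of~\cite{DMST}. It uses a standard consequence of Gaifman's locality theorem~\cite{Gaifman}.

\begin{fact}\label{fact:gaifman}
For every $q$ there is $\rho$ such that every formula $\psi(x,y)$ of quantifier rank at most $q$, with any number of colors, admits a number $t$ with the following property. In a colored graph, every distance-$\rho$ independent set of size $t$ contains distinct $u,v$ with $\psi(u,v)\leftrightarrow\psi(v,u)$.
\end{fact}

Indeed, by Gaifman's theorem, $\psi(u,v)$ is a Boolean combination of sentences and of formulas evaluated in the union of the $d$-balls around $u$ and $v$, where $d$ depends only on $q$. Let $q'$ be the largest quantifier rank of the latter formulas. At distance greater than $\rho:=2d+1$ the two balls are disjoint and non-adjacent, so the rank-$q'$ type of their union is determined by the rank-$q'$ types of the two rooted balls. There are finitely many such types, and two vertices of equal type can be swapped.

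\begin{lemma}\label{lem:backward}
If a graph class $\CC$ is flip-flat, then every formula $\phi(x,y)$ is bounded on $\CC$.
\end{lemma}

\begin{proof}
Otherwise, for every $n$, some coloring of a graph $G\in\CC$ has vertices $a_1,\dots,a_n,b_1,\dots,b_n$ with $\phi(a_i,b_j)$ exactly for $i\le j$. Give the $b_j$ a new color $Z$. Then
\[
\psi(x,x'):=\forall y.\ \big(Z(y)\wedge\phi(x',y)\big)\to\phi(x,y)
\]
holds for $(a_i,a_j)$ exactly when $i\le j$. Take $\rho$ from Fact~\ref{fact:gaifman} for the quantifier rank of $\psi$. Take $\psi'$ from Observation~\ref{obs:flips} for $\psi$ and $s_\rho$ flips, and $t$ from Fact~\ref{fact:gaifman} for $\psi'$. For $n=N_\rho(t)$, some $t$ of the $a_i$ are distance-$\rho$ independent in $G\oplus F$, where $|F|\le s_\rho$. In a coloring of $G\oplus F$ they are linearly ordered by $\psi'$, which contradicts Fact~\ref{fact:gaifman}.
\end{proof}

Theorem~\ref{thm:forward} and Lemma~\ref{lem:backward} together give the characterization.

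\thmmain*

\subsection{Algorithmic aspects}\label{sec:algorithm}

We finish by checking the running time in Theorem~\ref{thm:forward}. Take the largest $m$ with $N_r(m)^2\le|A|$, and keep only $N_r(m)\le\sqrt n$ elements of $A$. (If there is no such $m\ge1$, return at most one vertex.) This squares the polynomial in the statement. Each of the $r$ rounds then takes time $\Oof_{\CC,r}(n^2)$.
\begin{itemize}
\item The balls are found by breadth-first search. As they are disjoint, two vertices can be compared on all of them in total time $\Oof(n)$. So each of the at most $K$ attempts to extend $S$ takes time $\Oof(Kn^2)$, and so does computing the sets $D(v,s)$.
\item The proof of Lemma~\ref{lem:good} is a recursion of depth at most $kK$ with at most two calls at each step. Each call scans at most $Kn$ sets of size at most $n$.
\item In Lemma~\ref{lem:grid}, randomness is used only in the analysis. The algorithm determines which territories intersect, in time $\Oof(|I|^2n)\le\Oof(n^2)$, and then chooses greedily.
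\item The flips of Lemma~\ref{lem:flip} are found and applied by scanning the pairs of vertices.
\end{itemize}
The algorithm uses the constants $k$ and $h$ of each round, but it need not know them in advance. For $t=1,2,\dots$, run it with $m=\lfloor|A|^{1/t}\rfloor$ and all values of the constants up to $t$, and abort each run after $tn^2$ steps. Stop at the first output consisting of at most $t$ flips and $m$ vertices that are distance-$r$ independent after these flips, which can be verified in time $\Oof(tn^2)$. The search ends by some $t_0$ depending only on $\CC$ and $r$. It returns at most $t_0$ flips and at least $\lfloor|A|^{1/t_0}\rfloor$ vertices.

\end{document}
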